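\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem2}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\alg}{\mathrm{alg}}
\renewcommand{\hom}{\mathrm{hom}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Remarks on Vial's splitting theorem for motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Vial describes a Chow motive $M$ whose algebraically
  trivial cycles of small dimension come from a finite-dimensional
  motive $N$. We give a short proof, over any field and for all the
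  equivalence relations that Vial allows. First, we factor the identity
  of $M$ by iterating the argument of Bloch and Srinivas; this needs no
  assumption on $N$. Second, we split $M$ by Fitting's lemma. Numerical
  motives, Jannsen's semi-simplicity theorem and Kimura's nilpotence
  theorem are not used. Vial's criteria for a motive to be of abelian
  type follow from the first step alone. So does his theorem on
  Griffiths groups, which therefore holds for arbitrary $N$.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $k$ and a universal domain $\Omega \supseteq k$: the field
$\Omega$ is algebraically closed and has infinite transcendence degree
over the prime field. Chow groups and Chow motives \cite{Scholl} have
rational coefficients. Varieties, curves included, have pure dimension
but may be disconnected or empty; a variety of negative dimension is
empty. As in \cite{Vial}, motives are covariant, so that for smooth
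projective $X$ and $Y$
\[
\Hom\big(\h(Y)(j),\h(X)(n)\big)=\CH_{\dim Y+j-n}(Y\times X),
\qquad \h(Y)^\vee=\h(Y)(-\dim Y),
\]
and $\CH_i(M)=\Hom(\one(i),M)$. A motive is \emph{finite-dimensional}
\cite{Kimura} if it can be written $P^+\oplus P^-$, where some exterior
power of $P^+$ and some symmetric power of $P^-$ vanish. By a
\emph{summand} of $P$ we mean a motive isomorphic to a direct summand of
$P$, or equivalently a motive whose identity factors through $P$.

Throughout, $\sim$ is an adequate equivalence relation which is coarser
than albanese equivalence on $0$-cycles. Thus, on a connected smooth
projective variety over $\Omega$, a $0$-cycle of degree zero with
trivial image in the Albanese variety is $\sim 0$. Algebraic,
homological and trivial equivalence are examples. The cycles that are
$\sim0$ form subgroups $\CH_i(M)_\sim$, which are preserved by
morphisms of motives.\medskip

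\noindent\textbf{0.1.} Our purpose is to reprove the main theorem of
Vial's paper, \cite[Theorem 3.11]{Vial}.

\begin{theorem2}[Vial]\label{main}
  Let $f:N\to M=(X,p,n)$ be a morphism of motives over $k$ and let $l$
  be an integer such that
  \begin{equation}\tag{$*$}\label{star}
    f_*:\CH_i(N_\Omega)_\sim\longrightarrow\CH_i(M_\Omega)_\sim
    \quad\text{is onto for every } i<l.
  \end{equation}
  Suppose that $N$ is finite-dimensional.
  \begin{enumerate}
  \item[(a)] There are smooth projective curves $C_i$ and a smooth
    projective variety $Z$ of dimension $\dim X+n-l$ over $k$ such that
    $M\cong Q\oplus R(l)$, with $Q$ a summand of
    $N\oplus\bigoplus_{i=n}^{l-1}\h(C_i)(i)$ and $R$ a summand of
    $\h(Z)$.
  \item[(b)] If moreover $M\cong M^\vee(d)$, there are finitely many
    smooth projective curves $C'_i$ and a smooth projective variety $Z'$
    of dimension $d-2l$ over $k$ such that $M\cong Q'\oplus R'(l)$, with
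    $Q'$ a summand of $N\oplus N^\vee(d)\oplus\bigoplus_i\h(C'_i)(i)$
    and $R'$ a summand of $\h(Z')$.
  \end{enumerate}
\end{theorem2}

The proof in \cite{Vial}, which is the only one we know of, is an
induction on motives, and so it has to construct a direct summand at
every step. Jannsen's semi-simplicity theorem \cite{Jannsen} provides
the summand modulo numerical equivalence, and Kimura's nilpotence
theorem \cite[Proposition 7.5]{Kimura} lifts it. A decomposition of the
diagonal and nilpotence again show that the complement has no
$0$-cycles. A second decomposition of the diagonal then writes the
complement as a twist of a motive of smaller dimension.

We make the induction on correspondences instead. The remainder at each
step is then a mere morphism, and no idempotent has to be found.

\begin{theorem2}\label{factor}
  Let $f:N\to M$ be a morphism of motives over $k$ that satisfies
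  \eqref{star}, with $N$ arbitrary. Let $Y$ be smooth and projective
  over $k$ and let $b:\h(Y)(j)\to M$ be any morphism. Then there is a
  morphism $g:\h(Y)(j)\to N$ such that $b-fg$ factors through
  \[
  \bigoplus_{i=j}^{l-1}\h(C_i)(i)\ \oplus\ \h(Z)(l),
  \]
  for some smooth projective curves $C_i$ and some smooth projective
  variety $Z$ of dimension $\dim Y+j-l$ over $k$.
\end{theorem2}

Theorem \ref{factor} is proved in Section \ref{S:factor}. It shows that
$M$ is a summand of $N\oplus\bigoplus_i\h(C_i)(i)\oplus\h(Z)(l)$.
Finite-dimensionality enters only afterwards, in Section \ref{S:split}:
the Cayley--Hamilton identity lets us write the required projectors of
$M$ as polynomials in endomorphisms already at hand.\medskip

\noindent\textbf{0.2.} For several applications, the splitting can be
dispensed with. Recall that a motive over $\Omega$ is of \emph{abelian
type} exactly when it is a summand of a finite sum of twists of motives
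of products of curves. Put $\Griff_i=\CH_i(-)_\hom/\CH_i(-)_\alg$.

\begin{theorem2}\label{app}\
  \begin{enumerate}
  \item[(a)] A motive $M$ over $\Omega$ is of abelian type if and only
    if there is a morphism $f:N\to M$, with $N$ a finite sum of twists
    of motives of products of curves, such that
    $f_*:\CH_i(N)_\sim\to\CH_i(M)_\sim$ is onto for all $i$. If
    $M=\h(X)$, it is enough to ask this for $i<\lfloor\dim X/2\rfloor$.
  \item[(b)] Let $f:N\to M$ be a morphism of motives over $k$ that
    satisfies \eqref{star}, with $N$ arbitrary. Then
    $f_*:\Griff_i(N)\to\Griff_i(M)$ is onto for $i\le l$. When $\sim$ is
    algebraic equivalence,
    $f_*:\CH_i(N_\Omega)_\hom\to\CH_i(M_\Omega)_\hom$ is onto for $i<l$.
  \end{enumerate}
\end{theorem2}

Part (a) is \cite[Theorems 4 and 5]{Vial}, here obtained without any of
Kimura's theory. Part (b) was proved in \cite[Theorem 7]{Vial} for
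finite-dimensional $N$.\medskip

\noindent\textbf{0.3.} The tools are all known, and what we contribute
is the way they are combined. Lemma \ref{curve} is the device by which
Vial brings in the curves. Lemma \ref{BS} is the argument of Bloch and
Srinivas \cite{BS}, in the motivic form that it takes in Kahn--Sujatha
\cite[\S2.4]{KS} and in \cite[Proposition 3.5]{Vial}. Its iteration goes
back to Paranjape \cite{Paranjape} and Laterveer \cite{Laterveer}.
Morphisms that are onto on the whole of the Chow groups were treated
without finite-dimensionality in \cite[Theorem 3.18]{Vial} and, in a
range of dimensions and by means of weight structures, by
Bondarko--Sosnilo \cite{BoS}. The latter also point out that a
decomposition of the diagonal exhibits a motive as a summand of a direct
sum. Dualizing in order to lower the dimension is done in \cite{Vial},
and in \cite[Corollary 2.2]{VialCK}, where it is credited to
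Gorchinskiy. Finally, Lemma \ref{Fitting} is an instance of the exchange
property of module theory \cite{Warfield,Nicholson}, and the trace
computation in its proof is that of \cite[\S7]{Kimura} and
\cite[\S7]{AK}. We prove all three lemmas below.

\section{Chow groups and factorization of correspondences\\
  Proof of Theorem \ref{factor}}\label{S:factor}

\subsection{Two lemmas on zero-cycles}\label{S:lemmas}
In this subsection $k$ is perfect and has finite transcendence degree
over the prime field, and $Y$ is a smooth projective variety over $k$.

\begin{lemma}\label{curve}
  There are a smooth projective curve $C$ over $k$ and a morphism
  $\iota:C\to Y$ such that
  $\CH_0(Y_\Omega)=\CH_0(Y_\Omega)_\sim+\iota_*\CH_0(C_\Omega)$.
\end{lemma}

\begin{proof}
  For each connected component $V$ of $Y_{\overline k}$, choose a
  connected smooth projective curve $C_V\to V$ whose Jacobian maps onto
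  $\mathrm{Alb}(V)$. A smooth linear section will do, by the weak
  Lefschetz theorem; take $\mathbb P^1$ if $V$ is a point. Any $0$-cycle
  on $V_\Omega$ is then albanese equivalent to a cycle coming from
  $(C_V)_\Omega$. The morphism $\coprod C_V\to Y_{\overline k}$ has a
  model $C\to Y_{k'}$ over a finite extension $k'/k$. As $k$ is perfect,
  $C$ is smooth over $k$, and we let $\iota$ be the composite
  $C\to Y_{k'}\to Y$.
\end{proof}

\begin{lemma}\label{BS}
  Let $F:P\to M$ and $b:\h(Y)(j)\to M$ be morphisms of motives over $k$
  with $b_*\CH_0(Y_\Omega)\subseteq F_*\CH_j(P_\Omega)$. Then there is
  $g:\h(Y)(j)\to P$ such that $b-Fg$ factors through $\h(W)(j+1)$ for
  some smooth projective $W$ of dimension $\dim Y-1$.
\end{lemma}

\begin{proof}
  We may treat the components of $Y$ one at a time, so let $Y$ be
  connected. Embed $K=k(Y)$ in $\Omega$ over $k$, and let $\eta\in Y(K)$
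  be the generic point. For any motive $T$, the map
  \begin{equation}\label{generic}
    \Hom\big(\h(Y)(j),T\big)\longrightarrow\CH_j(T_K),
    \qquad g\longmapsto g_*[\eta],
  \end{equation}
  restricts a correspondence to its generic fibre over $Y$. It is onto:
  take the closure of a cycle and apply the projector defining $T$.

  By assumption, the equation $b_*[\eta]=F_*y$ has a solution $y$ over
  $\Omega$. It then has one over $K$. Indeed, $\Omega$ is the filtered
  union of its smooth $\overline K$-subalgebras, so that $y$ and the
  equation spread out over a smooth $\overline K$-variety. Pulling back
  to a closed point gives a solution over $\overline K$, hence over a
  finite extension $K'/K$. Now push forward to $K$ and divide by
  $[K':K]$. All these operations commute with $F_*$.

  By the surjectivity of \eqref{generic} for $T=P$, there is thus a $g$
  with $(b-Fg)_*[\eta]=0$. Write $M=(X,p,n)$. By localization, $b-Fg$ is
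  represented by a cycle on $D\times X$, for some reduced divisor
  $D\subset Y$. Since $k$ is perfect, de Jong's theorem
  \cite[Theorem 4.1]{deJong} gives a smooth projective $W$ of dimension
  $\dim Y-1$ and a morphism $\sigma:W\to Y$ with image $D$. Push-forward
  along a proper surjection is onto on rational Chow groups. Therefore
  \[
  b-Fg=(\sigma\times\id_X)_*c=c\circ{}^t\Gamma_\sigma
  \]
  for some $c\in\CH_{\dim Y+j-n}(W\times X)$, the second equality being
  \cite[Proposition 16.1.1]{Fulton}. Composing with $p$, we see that
  $b-Fg$ is the composite of
  ${}^t\Gamma_\sigma:\h(Y)(j)\to\h(W)(j+1)$ and
  $pc:\h(W)(j+1)\to M$.
\end{proof}

\subsection{Proof of Theorem \ref{factor}}
Suppose first that $k$ is as in Subsection \ref{S:lemmas}. We use
descending induction on $j$. If $j\ge l$, then $\h(Y)(j)$ is a summand
of $\h(Y\times\mathbb P^{j-l})(l)$, and we take $g=0$ and
$Z=Y\times\mathbb P^{j-l}$.

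Let $j<l$, and let $\iota:C_j\to Y$ be given by Lemma \ref{curve}. The
map $b_*$ sends $\CH_0(Y_\Omega)_\sim$ into $\CH_j(M_\Omega)_\sim$, so
\eqref{star} yields
\[
b_*\CH_0(Y_\Omega)\subseteq
f_*\CH_j(N_\Omega)+(b\iota)_*\CH_0\big((C_j)_\Omega\big).
\]
Lemma \ref{BS}, applied to $F=(f,b\iota):N\oplus\h(C_j)(j)\to M$, gives
\[
b=fg_1+b\iota g_2+b'a,\qquad
\h(Y)(j)\xrightarrow{\ a\ }\h(W)(j+1)\xrightarrow{\ b'\ }M,
\]
where $\dim W=\dim Y-1$ and the term $b\iota g_2$ factors through
$\h(C_j)(j)$. By induction, there is $g'$ such that $b'-fg'$ factors
through $\bigoplus_{i=j+1}^{l-1}\h(C_i)(i)\oplus\h(Z)(l)$, with
$\dim Z=\dim W+j+1-l=\dim Y+j-l$. Then $g=g_1+g'a$ is as required.\medskip

Now let $k$ be arbitrary. Condition \eqref{star} concerns $f_\Omega$
only, and the conclusion is stable under field extension. We may
therefore replace $k$ by a finitely generated field of definition of
$M$, $N$, $Y$, $f$ and $b$. The above applies over the perfect closure
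$k'\subset\Omega$ of $k$, which ends the proof in characteristic zero.

In positive characteristic, we descend from $k'$ to $k$ by the standard
fact that finite flat universal homeomorphisms induce isomorphisms on
rational Chow groups. It implies that base change of motives from $k$ to
$k'$ is fully faithful. By Manin's identity principle, it also implies
that the relative Frobenius $V\to V^{(q)}$ of a smooth projective
$k'$-variety is an isomorphism on motives. If $V$ is defined over
$k^{1/q}$, then $V^{(q)}$ comes from a smooth projective $k$-variety of
the same dimension. We may thus take the $C_i$ and $Z$ to be defined
over $k$, and then so is the factorization.\qed

\subsection{Factoring the identity}

\begin{corollary}\label{summand}
  Let $f:N\to M=(X,p,n)$ be a morphism of motives over any field
  $k\subseteq\Omega$ that satisfies \eqref{star}, with $N$ arbitrary.
  \begin{enumerate}
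  \item[(a)] There is $g:M\to N$ such that $\id_M-fg$ factors through
    $\bigoplus_{i=n}^{l-1}\h(C_i)(i)\oplus\h(Z)(l)$, where the $C_i$ are
    curves and $\dim Z=\dim X+n-l$. In particular, $M$ is a summand of
    $P\oplus\h(Z)(l)$, where
    $P=N\oplus\bigoplus_{i=n}^{l-1}\h(C_i)(i)$.
  \item[(b)] If $M\cong M^\vee(d)$, then $M$ is a summand of
    $P'\oplus\h(Z')(l)$, where $\dim Z'=d-2l$ and
    $P'=N\oplus N^\vee(d)\oplus\bigoplus_i\h(C'_i)(i)$ for finitely many
    curves $C'_i$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (a), apply Theorem \ref{factor} to the projection
  $\h(X)(n)\to M$, and compose with the inclusion $M\to\h(X)(n)$.

  For (b), use (a) to write $\id_M=u+ba$, where $u$ factors through $P$
  and $a$ is a morphism $M\to\h(Z)(l)$. The functor $(-)^\vee(d)$ turns
  $a$ into a morphism
  \[
  \h(Z)(d-l-\dim Z)\longrightarrow M^\vee(d)\cong M.
  \]
  By Theorem \ref{factor}, this morphism factors through
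  $N\oplus\bigoplus_i\h(D_i)(i)\oplus\h(Z')(l)$, where the $D_i$ are
  curves and $\dim Z'=d-2l$. Applying $(-)^\vee(d)$ again, we find that
  $a$ factors through
  \[
  N^\vee(d)\oplus\bigoplus_i\h(D_i)(d-1-i)\oplus\h(Z')(l).
  \]
  Hence $\id_M=u+ba$ factors through the sum of this motive and $P$.
\end{proof}

\section{Finite-dimensional summands and motives of abelian type\\
  Proof of Theorems \ref{main} and \ref{app}}\label{S:split}

\subsection{Fitting's lemma for motives}

\begin{lemma}\label{Fitting}
  Let $M$ be a summand of $P\oplus S$, with $P$ finite-dimensional. Then
  $M$ is the direct sum of a summand of $P$ and a summand of $S$.
\end{lemma}

\begin{proof}
  By dealing first with $P^+$ and then with $P^-$, we may assume that an
  exterior or a symmetric power of $P$ vanishes. Thus
  $\sum_{\tau\in\mathfrak S_{r+1}}\varepsilon(\tau)\tau=0$ on
  $P^{\otimes(r+1)}$ for some $r$, where $\varepsilon$ is the sign or
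  the trivial character.

  Every $w\in\End(P)$ then satisfies a Cayley--Hamilton identity. To see
  this, compose the above relation with $\id_P\otimes w^{\otimes r}$ and
  take the partial trace over the last $r$ factors. The result is
  \[
  \sum_{\tau\in\mathfrak S_{r+1}}\varepsilon(\tau)\,
  \tr(w^{c_1})\cdots\tr(w^{c_s})\,w^{c_0-1}=0,
  \]
  where $c_0,\dots,c_s$ are the lengths of the cycles of $\tau$, and
  $c_0$ is that of the cycle containing the first index. The traces lie
  in $\End(\one)=\Q$. The power $w^r$ comes only from the
  $(r+1)$-cycles, so its coefficient is $\pm r!$. Hence $w$ is killed by
  a non-zero polynomial with rational coefficients.

  Now write $\id_M=u+v$, where $v$ factors through $S$ and
  $u=\beta\alpha$ with $\alpha:M\to P$ and $\beta:P\to M$. Choose a
  non-zero $\chi\in\Q[t]$ with $\chi(\alpha\beta)=0$. Then
  $u\chi(u)=\beta\chi(\alpha\beta)\alpha=0$. So $u$ is killed by
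  \[
  t(1-t)\chi(t)=t^m\psi(t),\qquad\text{where } m\ge1,\quad
  \psi(0)\ne0,\quad\psi(1)=0.
  \]
  Choose $A,B\in\Q[t]$ with $At^m+B\psi=1$, and set $e=A(u)u^m$. Then
  $1-e=B(u)\psi(u)$ and $e(1-e)=0$, so that
  $M=\operatorname{Im}(e)\oplus\operatorname{Im}(1-e)$. The idempotent
  $e$ is a multiple of $u$, hence factors through $P$. The idempotent
  $1-e$ is a multiple of $1-u=v$, hence factors through $S$. Their
  images are therefore summands of $P$ and of $S$, respectively.
\end{proof}

\subsection{Proof of the main theorem}
Motives of curves are finite-dimensional, and so are direct sums, twists
and duals of finite-dimensional motives \cite[\S\S4--5]{Kimura}. (For a
curve over $k$, the decomposition $\h_0\oplus\h_1\oplus\h_2$ exists over
$k$, and the vanishing of a power can be tested over $\overline k$.)
Since $N$ is finite-dimensional, so are the motives $P$ and $P'$ of
Corollary \ref{summand}. Lemma \ref{Fitting}, applied to
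$P\oplus\h(Z)(l)$ and to $P'\oplus\h(Z')(l)$, gives parts (a) and (b) of
Theorem \ref{main}.\qed

\subsection{Applications without finite-dimensionality}
Only Corollary \ref{summand} is used here.

\begin{proof}[Proof of Theorem \ref{app}]
  (a) If $M$ is of abelian type, it is a summand of a motive $N$ of the
  stated form, and we take for $f$ the projection. Conversely, given $f$
  and $M=(X,p,n)$, apply Corollary \ref{summand}(a) with $l>\dim X+n$.
  Then $Z$ is empty, and $M$ is a summand of $P$, which is of abelian
  type. If $M=\h(X)$, apply Corollary \ref{summand}(b) with $d=\dim X$
  and $l=\lfloor d/2\rfloor$. Then $\dim Z'\le1$, and
  $P'\oplus\h(Z')(l)$ is of abelian type.

  (b) Let $x\in\CH_i(M)_\hom$ with $i\le l$. By Corollary
  \ref{summand}(a), $x-f_*g_*x$ is a sum of images, under
  correspondences, of homologically trivial cycles on curves and of a
  homologically trivial cycle of dimension $i-l\le0$ on $Z$. Such cycles
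  are algebraically trivial. So $x=f_*(g_*x)$ in $\Griff_i(M)$, which is
  the first assertion. The second follows from the first over $\Omega$
  together with \eqref{star}.
\end{proof}

\end{document}
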